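# A short proof of classical solvability for the density-dependent Ginzburg–Landau liquid crystal flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Qing and Schonbek proved that the simplified Ericksen–Leslie system with variable density has classical solutions for $H^1$ initial velocity and $H^2$ initial director. The solutions are global in two dimensions. In three dimensions they are local in general and global for small data. We give one short proof for all three cases. It uses three energy estimates, the steady Stokes estimate, and interior regularity for a scalar heat equation. It needs neither the $L^p$ theory nor the Schauder theory of the time-dependent Stokes system.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\in\{2,3\}$, be a smooth bounded domain. Fix $\eta>0$ and put $F(d)=(|d|^2-1)^2/(4\eta^2)$ and $f=\nabla F$. Writing $\dot u=u_t+u\cdot\nabla u$ and $(\nabla d\otimes\nabla d)_{ij}=\partial_id\cdot\partial_jd$, we consider

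$$
\begin{gathered}
\rho_t+u\cdot\nabla\rho=0,\qquad \operatorname{div}u=0,\\
\rho\dot u+\nabla p=\Delta u-\operatorname{div}(\nabla d\otimes\nabla d),\\
d_t+u\cdot\nabla d=\Delta d-f(d),\\
(\rho,u,d)|_{t=0}=(\rho_0,u_0,d_0),\qquad (u,d)|_{\partial\Omega}=(0,d_0).
\end{gathered}\tag{1}
$$

Let $V$ be the space of divergence-free fields in $H^1_0(\Omega)$.

**Theorem.** *Assume that*
$$\rho_0\in C^1(\Omega),\quad 0<M_1\le\rho_0\le M_2,\quad u_0\in V,\quad d_0\in H^2(\Omega),\quad |d_0|=1,$$
*and put $\kappa=\|u_0\|_{H^1}^2+\|\nabla d_0\|_{H^1}^2$. There are $T_*\in(0,\infty]$, $\alpha\in(0,1)$ and a solution of (1) such that, in $(0,T_*)\times\Omega$,*
$$u,d\in C_{\rm loc}^{1+\alpha/2,\,2+\alpha},\qquad \nabla p\in C_{\rm loc}^{\alpha/2,\,\alpha},\qquad \rho\in C^1 .$$
*If $n=2$, or if $n=3$ and $\kappa\le\epsilon_0$, then $T_*=\infty$. Here $\epsilon_0>0$ depends only on $\Omega,\eta,M_1,M_2$.*

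*The data are attained in the following sense: for $T<T_*$,*
$$\rho\in C([0,T]\times\Omega),\quad u\in C([0,T];L^2)\cap L^\infty(0,T;V),\quad d-d_0\in C([0,T];H^1_0).$$

This is the main result of Dai, Qing and Schonbek [DQS, Theorems 1.1 and 1.3]. We assume no bound on $\nabla\rho_0$ near $\partial\Omega$, no extra smoothness of $d_0|_{\partial\Omega}$, and no further compatibility condition.

As in [DQS], the regularity is interior. It cannot hold on the closed cylinder without a compatibility condition, even for smooth data. Indeed, the director equation at $t=0$ would force $\Delta d_0=0$ on $\partial\Omega$, which fails for $d_0=(\cos x_1,\sin x_1)$.

### Previous work

Lin and Liu [LL] treated constant density. Ladyzhenskaya and Solonnikov [LS] treated variable density without a director; see also [AKM]. Weak solutions of (1) were constructed in [LZ, JT].

Hu and Wu [HW] obtained global strong solutions in two dimensions by energy estimates, for the smoother data $(\rho_0,u_0,d_0)\in W^{1,r}\times H^2\times H^3$, $r>2$. Dai [D] extended the method of [DQS] to the full Ericksen–Leslie system, with periodic data $(u_0,d_0)\in H^2\times H^3$. For the fluid alone, time-weighted estimates in the style of Hoff [Ho] give strong solutions with merely bounded density [PZZ, DM].

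These strong-solution theorems do not assert Hölder continuity of $u_t$ and $\nabla p$. To our knowledge, the existing proof of the Theorem is the one in [DQS].

### What is new

The contribution is the proof. The table compares it with that of [DQS].

| Step | In [DQS] | Here |
|---|---|---|
| Approximation | Leray–Schauder theorem, with a nonlinear parabolic equation solved inside the map | One ordinary differential equation |
| Small data | Continuation argument restarted on unit time intervals | One integration |
| Density | Hölder lemma from [AKM] if $n=2$, an oscillation lemma if $n=3$, and $C^1$ regularity at the end | The flow is directly shown to be $C^1$ |
| Velocity and pressure | Mixed-norm and Schauder estimates for the time-dependent Stokes system, extended to variable density by freezing coefficients | One more energy estimate, and the scalar equations for the vorticity |

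The main obstacle is the time regularity of $u_t$ and $\nabla p$. No purely local argument can give it, as Serrin's local solutions $u=c(t)\nabla H(x)$ with $H$ harmonic show [Se].

Our observation is that one can test the time-differentiated equations with $(u_t-v,\ d_t-g)$ for an arbitrary *fixed* pair $(v,g)$, at no extra cost. The choice $(0,0)$ gives the known time-weighted estimate. The choice $(u_t(s),d_t(s))$ gives Hölder continuity of $t\mapsto u_t(t)\in L^2$, by a one-dimensional form of Morrey's growth argument, or hole filling [W]. No derivative of $\rho$ enters. After this step the pressure can be removed by taking the curl, as in [Se].

The energy functionals we use are those of [LL, HW]. The passage from time weights to a Lipschitz velocity follows [PZZ, DM].

Sections 2–6 prove the Theorem. The Appendix, which is not needed for that proof, shows that every finite-energy weak solution coincides with this solution.

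### Notation and standard tools

We write $\|\cdot\|_q$ for the $L^q(\Omega)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $(\cdot,\cdot)$ for the $L^2$ product. In $L^rY$, the first space refers to time. The space $W^{2,1}_q$ consists of the functions $z$ with $z,\nabla z,\nabla^2z,z_t\in L^q$.

We use the Sobolev embeddings, the Gagliardo–Nirenberg inequalities [N] (including those of Ladyzhenskaya and Agmon), Aubin–Lions compactness [Si], and elliptic regularity for the Laplacian. We also use two textbook linear facts.

**(S)** If $v\in V$ and $-\Delta v+\nabla P=g\in L^q(\Omega)$ with $2\le q<\infty$, then $\|v\|_{W^{2,q}}\le C\|g\|_q$. The Stokes eigenfunctions are smooth on $\overline\Omega$. See [G, §IV.6].

**(H)** On an open subset of $\mathbb R^{1+n}$, let $\varrho$ be positive and continuous, let $U$ be a locally bounded vector field, and let $2\le q<\infty$. If a scalar $z\in W^{2,1}_{2,\rm loc}$ satisfies $\varrho z_t+U\cdot\nabla z-\Delta z\in L^q_{\rm loc}$, then $z\in W^{2,1}_{q,\rm loc}$. See [K, §5.2]. Moreover, if $z\in W^{2,1}_{q,\rm loc}$ for all $q<\infty$, then $z,\nabla z\in C^{\alpha/2,\alpha}_{\rm loc}$ for all $\alpha<1$. See [LSU, Lemma II.3.3].

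In Sections 2–5, positive constants $c,C$ depend only on $\Omega,\eta,M_1,M_2$ and an upper bound for $\kappa$. Further dependence is shown by subscripts.

## 2. Approximation by an ODE

Let $h\in H^2(\Omega)$ be the harmonic function with the boundary values of $d_0$. Let $V_m$ be the span of the first $m$ Stokes eigenfunctions $\phi_1,\dots,\phi_m$, orthonormal in $L^2$. Let $W_m$ be the span of the first $m$ vector-valued Dirichlet eigenfunctions of $-\Delta$, and let $\Pi$ be the $L^2$ projection onto $W_m$. Note that $\|\nabla\Pi g\|\le\|\nabla g\|$ for $g\in H^1_0$.

We seek $u(t)\in V_m$ and $d(t)\in h+W_m$ such that

$$(\rho\dot u,\phi)+(\nabla u,\nabla\phi)+(\phi\cdot\nabla d,w)=0\qquad(\phi\in V_m),\tag{2}$$

$$d_t+\Pi(u\cdot\nabla d)=w,\qquad w:=\Delta d-\Pi f(d)\in W_m.\tag{3}$$

Here $\rho(t)=\rho_0\circ X(t)^{-1}$, where $X$ is the flow of $u$. The initial values of $u$ and $d-h$ are the projections of $u_0$ and $d_0-h$. As $m\to\infty$ they converge in $H^1$ and $H^2$, respectively.

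To solve this system, extend each $\phi_j$ to a field in $C_c^\infty(\mathbb R^n)$. Write the first term of (2) as $\int_\Omega\rho_0\,(\dot u\cdot\phi)\circ X$, and adjoin the equation $X_t=u\circ X$, $X(0)=\mathrm{id}$. The result is an ODE for $(X,u,d-h)$ in the Banach space $C(\overline\Omega;\mathbb R^n)\times V_m\times W_m$. Its right side is smooth wherever the matrix $\int\rho_0\,(\phi_i\cdot\phi_j)\circ X$ is invertible.

Picard's theorem gives a local solution, smooth in time. Along it, $X(t)$ is a volume-preserving diffeomorphism of $\Omega$, so that matrix is at least $M_1I$. The solution therefore continues as long as $u$ and $d-h$ stay bounded. Also $M_1\le\rho\le M_2$, and for smooth $\chi$,

$$\frac d{dt}\int\rho\chi=\int\rho\,(\chi_t+u\cdot\nabla\chi).\tag{4}$$

Set
$$E=\tfrac12(\rho u,u)+\tfrac12\|\nabla d\|^2+\int F(d),\qquad y=\|\nabla u\|^2+\|w\|^2 .$$
Testing (2) with $u$ and (3) with $w$ gives $E'=-y$. Hence the solution is global.

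Since $F(d_0)=0$ and $f(d_0)=0$, we have

$$y(0)+\sup_tE+\int_0^\infty y\,dt\le C\kappa+o(1)\qquad(m\to\infty).\tag{5}$$

We consider only large $m$. By (5), the embedding $H^1\subset L^6$, and the equation $\Delta(d-h)=w+\Pi f(d)$,

$$\|u\|+\|d\|_{H^1}+\|f(d)\|+\|f'(d)\|_3\le C,\qquad \|d\|_{H^2}^2\le C(1+y).\tag{6}$$

## 3. The time of existence

Put
$$a^2=\|u_t\|^2+\|\nabla d_t\|^2,\qquad A=\|u\|_{H^2}+\|\nabla w\| .$$

**Lemma 1.** *There is $T_*>0$, independent of $m$ and infinite in the cases stated in the Theorem, such that on $[0,T_*)$*

$$y+\|d\|_{H^2}\le C,\qquad A\le C(1+a),\qquad \int_0^{T_*}a^2\,dt\le C.\tag{7}$$

*Proof.* The $L^2$ norms of $u\cdot\nabla u$, $|\nabla d||w|$ and $\nabla(u\cdot\nabla d)$ are all bounded by
$$N=\big\|(|u|+|\nabla d|)(|\nabla u|+|w|)\big\|+\|u\|_\infty\|\nabla^2d\| .$$
We claim that

$$N^4\le C\,\Gamma A^2,\qquad\text{where }\ \Gamma=y(1+y)^{n-1}.\tag{8}$$

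For $n=3$, this follows from Hölder's inequality and the bounds
$$\|u\|_6+\|\nabla d\|_6+\|\nabla^2d\|\le C(1+y)^{1/2},\qquad \|\nabla u\|_3^4+\|w\|_3^4+\|u\|_\infty^4\le CyA^2 .$$
For $n=2$, use instead
$$\|u\|_4^4+\|\nabla d\|_4^4\le C(1+y),\qquad \|\nabla u\|_4^4+\|w\|_4^4\le CyA^2,\qquad \|u\|_\infty^4\le C\|u\|^2A^2,$$
together with (6) and $\|u\|^2\le C\min(1,y)$.

Test (2) with the Stokes operator applied to $u$, and use (S). Take the gradient of (3), noting that $u\cdot\nabla d\in H_0^1$. These two steps give $A\le C(a+N)$. By (8) and Young's inequality, for every $\varepsilon>0$,

$$A\le C(a+\Gamma^{1/2}),\qquad N\le\varepsilon a+C_\varepsilon\Gamma^{1/2}.\tag{9}$$

Next test (2) with $u_t$, and test $w_t=\Delta d_t-\Pi(f'(d)d_t)$ with $w$. Using (3), we obtain
$$
\begin{aligned}
\tfrac12y'+(\rho u_t,u_t)+\|\nabla d_t\|^2
={}&-(\rho u\cdot\nabla u,u_t)-(u_t\cdot\nabla d,w)\\
&-(\nabla d_t,\nabla\Pi(u\cdot\nabla d))-(f'(d)d_t,w).
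\end{aligned}
$$
By (6), the right side is at most $Ca(N+y^{1/2})$. So (9) yields

$$y'+ca^2\le Cy(1+y)^{n-1}.\tag{10}$$

There are three cases.

- If $n=2$, then $(\log(1+y))'\le Cy$. By (5), $y\le C$ for all time.
- If $n=3$, then $\big(\frac y{1+y}\big)'\le Cy$. By (5), $\frac y{1+y}\le C\kappa+o(1)$. For $\kappa\le\epsilon_0$ small and $m$ large, this gives $y\le1$ for all time.
- If $n=3$ and $\kappa$ is arbitrary, then $y'\le C(1+y)^3$ bounds $y$ on an interval independent of $m$.

The remaining bounds in (7) follow from (5), (6), (9) and (10). ∎

## 4. One estimate for the time derivatives, used twice

Put $b^2=1+\|\nabla u_t\|^2+\|\Delta d_t\|^2$.

**Lemma 2.** *Fix any $(v,g)\in V_m\times W_m$, and set*
$$J=\int\rho|u_t-v|^2+\|\nabla(d_t-g)\|^2,\qquad \beta^2=\|\nabla v\|^2+\|\Delta g\|^2 .$$
*Then, on $[0,T_*)$,*

$$J'+b^2\le C(1+a^2+\beta^2).\tag{11}$$

*Proof.* By (7), the norms $\|u\|_6$, $\|\nabla d\|_6$, $\|\nabla u\|$ and $\|w\|$ are bounded. In particular,
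$$\|u\cdot\nabla u\|_3+\|\nabla(u\cdot\nabla u)\|_{3/2}\le CA.$$
Let $\theta=((1+a)b)^{1/2}$. Since $A\le C(1+a)\le Cb$, interpolation gives

$$1+a+\|u_t\|_3+\|\nabla d_t\|_3+\|\dot u\|_3+\|\nabla(u\cdot\nabla u)\|_{3/2}\le C\theta\le Cb.\tag{12}$$

Differentiating (3) in time gives $\|w_t\|\le Cb$ and

$$\|d_{tt}-\Delta d_t\|\le\|u_t\cdot\nabla d+u\cdot\nabla d_t+f'(d)d_t\|\le C\theta.\tag{13}$$

Differentiating (2) by means of (4) gives, for $\phi\in V_m$,
$$
\begin{aligned}
-(\rho u_{tt},\phi)-(\nabla u_t,\nabla\phi)={}&2(\rho u\cdot\nabla u_t,\phi)+(\phi\cdot\nabla d,w_t)\\
&+(\rho u_t\cdot\nabla u,\phi)+(\phi\cdot\nabla d_t,w)\\
&+(\rho\dot u,u\cdot\nabla\phi)+(\rho u\cdot\nabla(u\cdot\nabla u),\phi).
\end{aligned}
$$
The first two terms on the right are bounded by $Cb\|\phi\|_3$. By (12) and $\|\phi\|_6\le C\|\nabla\phi\|$, the other four are bounded by $C\theta\|\nabla\phi\|$.

Now take $\phi=u_t-v$ and $\psi=d_t-g$. Then
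$$\|\phi\|_3\le C(\theta+\beta),\qquad \|\nabla\phi\|+\|\Delta\psi\|\le C(b+\beta).$$
By (4), (13) and the bounds just obtained,
$$
\begin{aligned}
\tfrac12J'&=(\rho u_{tt},\phi)+(\rho u\cdot\nabla\phi,\phi)-(d_{tt},\Delta\psi)\\
&\le-(\nabla u_t,\nabla\phi)-(\Delta d_t,\Delta\psi)+C(\theta+\beta)(b+\beta)\\
&\le-b^2+C(\theta+\beta)(b+\beta).
\end{aligned}
$$
Since $\theta b=(1+a)^{1/2}b^{3/2}$ and $\theta\le Cb$, Young's inequality gives (11). ∎

From now on, fix a finite $T<T_*$.

**First use.** Take $(v,g)=(0,0)$, so that $J$ is comparable to $a^2$. Multiply (11) by $t$ and integrate. Together with (7), this gives

$$\sup_{0<t\le T}t\,(a^2+A^2)+\int_0^T(a^2+A^2+tb^2)\,dt\le C_T.\tag{14}$$

**Second use.** This is the step that controls the pressure in time.

**Lemma 3.** *There is $\gamma\in(0,\frac12]$, independent of $m$, $T$ and $\tau>0$, such that*

$$\|u_t(t)-u_t(s)\|\le C_{\tau,T}\,|t-s|^\gamma\qquad(2\tau\le s<t\le T).\tag{15}$$

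*Proof.* By (14), $1+a^2\le L$ on $[\tau,T]$ for some $L=L_{\tau,T}$. For $\tau\le r\le t\le T$ put
$$\mu(r,t)=\int_r^t(b^2+L).$$
Take $(v,g)=(u_t(r),d_t(r))$ in Lemma 2. Then $J(r)=0$ and $\beta\le b(r)$. Integrating (11) over $[r,t]$ gives

$$M_1\|u_t(t)-u_t(r)\|^2+\mu(r,t)\le K(t-r)\big(b(r)^2+L\big),\tag{16}$$

where $K=C+1$ does not depend on $\tau$ or $T$.

The right side of (16) equals $-K(t-r)\,\partial_r\mu(r,t)$. Hence $(t-r)^{-1/K}\mu(r,t)$ is nonincreasing in $r$. Comparing with $r=\tau$ and using (14), we find
$$\mu(r,t)\le C_{\tau,T}(t-r)^{1/K}\qquad\text{for }t\ge2\tau.$$

Let $\ell=t-s$. By (14) we may assume $\ell\le\tau$. Choose $r\in[s-\ell,s]$ at which $b$ is smallest. Then
$$\ell\big(b(r)^2+L\big)\le\mu(s-\ell,s)\le C_{\tau,T}\,\ell^{1/K}.$$
Apply (16) on $[r,s]$ and on $[r,t]$. The triangle inequality gives (15) with $\gamma=1/(2K)$. ∎

## 5. The limit and its density

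### Passing to the limit

We restore the index $m$. By (7), (14) and the Aubin–Lions lemma, a diagonal subsequence satisfies, for every $T<T_*$,
$$u^m\to u\ \text{ in }C([0,T];L^2)\cap L^2W^{1,4},\qquad d^m\to d\ \text{ in }C([0,T];W^{1,4}),$$
$$w^m\rightharpoonup w\ \text{ in }L^2H^1_0,\qquad \rho^m\overset{*}{\rightharpoonup}\rho\ \text{ in }L^\infty .$$
Away from $t=0$, (14) controls the space translates of $u^m_t$ and (15) controls its time translates. So $u_t^m\to u_t$ strongly in $L^2((\tau,T)\times\Omega)$ for each $\tau>0$.

We can therefore pass to the limit in (2) and (3). By de Rham's theorem there is $P$ such that

$$\rho\dot u-\Delta u+\nabla P=-\sum_kw_k\nabla d_k,\qquad d_t+u\cdot\nabla d=w=\Delta d-f(d).\tag{17}$$

With $p=P-\frac12|\nabla d|^2-F(d)$, these are the momentum and director equations in (1). The initial and boundary conditions for $u$ and $d$ also pass to the limit.

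From now on $y,a,b,A$ refer to the limit. The bound $y+\|d\|_{H^2}\le C$ and the estimates (14), (15) persist by lower semicontinuity.

### The velocity is in $L^1(0,T;C^1(\overline\Omega))$

Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. The mean value property gives
$$|\nabla h|\le C\delta^{-n/6}\|\nabla h\|_6\le C\delta^{-1/2}.$$
Elliptic regularity gives
$$\|\nabla(d-h)\|_\infty\le C\|d-h\|_{H^3}\le C\|w+f(d)\|_{H^1}\le C(1+A).$$
Since $H^2\subset C^{1/2}(\overline\Omega)$ and $u$ vanishes on $\partial\Omega$, we conclude that

$$|\nabla d|\le C(1+A)\,\delta^{-1/2},\qquad |u|\le CA\,\delta^{1/2}.\tag{18}$$

In particular, $\|u\cdot\nabla d\|_\infty\le C(1+A^2)$. Applying (S) to (17) with $q=4$ gives
$$
\begin{aligned}
\|u\|_{W^{2,4}}&\le C\big(\|u_t\|_4+\|u\|_\infty\|\nabla u\|_4+\|\nabla d\|_6\|d_t+u\cdot\nabla d\|_{12}\big)\\
&\le C\big(\|u_t\|_4+\|\nabla d_t\|_4+1+A^2\big)\\
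&\le C\big(a^{1/4}b^{3/4}+1+A^2\big).
\end{aligned}
$$
This is integrable on $(0,T)$ by (14), because
$$a^{1/4}b^{3/4}=(a^2)^{1/8}(tb^2)^{3/8}(t^{-3/4})^{1/2}\le a^2+tb^2+t^{-3/4}.$$
As $W^{2,4}\subset C^1(\overline\Omega)$, we have $u\in L^1(0,T;C^1(\overline\Omega))$.

### The density is $C^1$

The flow $X(t)$ of $u$ therefore consists of volume-preserving $C^1$ diffeomorphisms of $\Omega$, and $X$ and $\nabla X$ are jointly continuous. By Gronwall's lemma,
$$\|X^m(t)-X(t)\|_\infty\le \exp\Big(C\int_0^T\|u\|_{C^1}\Big)\int_0^T\|u^m-u\|_\infty\longrightarrow0 .$$
Pass to the limit in $\iint\rho^m\chi=\iint\rho_0\,\chi(t,X^m)$ for test functions $\chi$. This gives $\rho(t)=\rho_0\circ X(t)^{-1}$.

The field $u$ is continuous for $t>0$, since it is continuous in $L^2$ and locally bounded in $H^2$. So $(t,\xi)\mapsto(t,X(t,\xi))$ is a $C^1$ diffeomorphism of $Q=(0,T)\times\Omega$. Hence $\rho\in C^1(Q)\cap C([0,T]\times\Omega)$, and $\rho$ solves the transport equation with initial value $\rho_0$.

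## 6. Interior regularity

All local spaces in this section refer to $Q$. Constants may depend on the solution, on the exponents and on the compact set considered. The letter $B$ denotes a ball with $2B\Subset\Omega$.

By (14), (18) and Section 5, the functions $u,d,\nabla d,\nabla\rho$ are locally bounded. Moreover $\nabla d\in W^{2,1}_{2,\rm loc}$, $\nabla u_t\in L^2_{\rm loc}$, and

$$G:=(u_t,\nabla^2u)\in L^\infty(\tau,T;L^2(\Omega))\qquad\text{for all }\tau>0.\tag{19}$$

**Lemma 4.** *Let $2\le q<\infty$. If $G\in L^q_{\rm loc}$, then $\nabla u,\nabla d\in W^{2,1}_{q,\rm loc}$ and $G\in L^{q(1+2/n)}_{\rm loc}$.*

*Proof.* The Gagliardo–Nirenberg inequality
$$\|\nabla u\|_{L^{2q}(B)}^2\le C\|u\|_{L^\infty(B)}\big(\|\nabla^2u\|_{L^q(B)}+\|u\|_{L^\infty(B)}\big)$$
shows that $|\nabla u|^2\in L^q_{\rm loc}$. Differentiating the director equation gives
$$(\partial_t+u\cdot\nabla-\Delta)\,\partial_jd=-\partial_ju\cdot\nabla d-f'(d)\,\partial_jd\in L^q_{\rm loc}.$$
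So $\nabla d\in W^{2,1}_{q,\rm loc}$ by (H). In particular, $\nabla w\in L^q_{\rm loc}$.

Let $\omega=\operatorname{curl}u$, with components $\omega_{ij}=\partial_iu_j-\partial_ju_i$. The curl of the first equation in (17) is
$$\rho\,\omega_t-\Delta\omega=-\nabla\rho\wedge u_t-\operatorname{curl}(\rho u\cdot\nabla u)-\sum_k\nabla w_k\wedge\nabla d_k .$$
On compact sets the right side is bounded by $C(1+|G|+|\nabla u|^2+|\nabla w|)$, so it lies in $L^q_{\rm loc}$. Since $\omega_t\in L^2_{\rm loc}$, the equation first gives $\Delta\omega\in L^2_{\rm loc}$, and hence $\omega\in W^{2,1}_{2,\rm loc}$. Then (H) gives $\omega\in W^{2,1}_{q,\rm loc}$.

A divergence-free field $v$ satisfies $\Delta v_j=\sum_i\partial_i(\operatorname{curl}v)_{ij}$. Therefore
$$\|\nabla v\|_{L^q(B)}\le C\big(\|\operatorname{curl}v\|_{L^q(2B)}+\|v\|_{L^q(2B)}\big).$$
Taking $v=u_t$ and $v=\partial_i\partial_ju$ gives $\nabla G\in L^q_{\rm loc}$. Thus $\nabla u\in W^{2,1}_{q,\rm loc}$.

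Finally, integrate in time the Gagliardo–Nirenberg inequality
$$\int_B|G|^{q(1+2/n)}\le C\|G\|_{L^2(B)}^{2q/n}\,\|G\|_{W^{1,q}(B)}^q ,$$
and use (19). ∎

**End of the proof of the Theorem.** Start from $q=2$ and iterate Lemma 4. We obtain $G\in L^q_{\rm loc}$ and $\nabla u,\nabla d\in W^{2,1}_{q,\rm loc}$ for every $q<\infty$. By (H),
$$\nabla u,\ \nabla^2u,\ \nabla d,\ \nabla^2d\in C^{\alpha/2,\alpha}_{\rm loc}\qquad\text{for every }\alpha<1.$$

It remains to treat $u_t$. Apply the inequality
$$\|z\|_{L^\infty(B)}\le C\|z\|_{L^2(B)}^{1/4}\|z\|_{W^{1,6}(B)}^{3/4}\qquad(n\le3)$$
to $z=u_t(t+\ell)-u_t(t)$. The first factor is $O(|\ell|^{\gamma/4})$ by (15). The second is bounded in every $L^q$ locally in time, uniformly for small $\ell$. So time increments of $u_t$ are $O(|\ell|^{\gamma/4})$ in every $L^q_{\rm loc}$. Space increments of length $|\ell|$ are $O(|\ell|)$ in every $L^q_{\rm loc}$, because $\nabla u_t\in L^q_{\rm loc}$.

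Hence $u_t$ belongs to the fractional Sobolev space $W^{\sigma,q}_{\rm loc}(Q)$ for all $\sigma<\gamma/4$ and $q<\infty$. By Sobolev embedding in $\mathbb R^{1+n}$, it is locally Hölder continuous in $(t,x)$ with exponent $\alpha=\gamma/8$.

The director equation now shows that $d_t$ is locally bounded, and then that $d_t\in C^{\alpha/2,\alpha}_{\rm loc}$. Finally,
$$\nabla p=\Delta u-\rho\dot u-\operatorname{div}(\nabla d\otimes\nabla d)\in C^{\alpha/2,\alpha}_{\rm loc}.$$
Since $T<T_*$ was arbitrary and $\alpha$ does not depend on $T$, the Theorem is proved. ∎

## Appendix. Weak solutions coincide with this solution

Let $T<T_*$. A *finite-energy weak solution* on $[0,T]$ is a distributional solution $(\bar\rho,\bar u,\bar d)$ of (1) in conservative form, with the same data, such that
$$M_1\le\bar\rho\le M_2,\qquad \bar u\in L^\infty L^2\cap L^2V,\qquad \bar d-d_0\in L^\infty H^1_0\cap L^2H^2,$$
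and $\bar E(t)+\int_0^t\bar y\le E(0)$ for almost every $t$. Here $\bar E$ and $\bar y$ are defined as in Section 2, with $\bar w=\Delta\bar d-f(\bar d)$.

**Proposition.** *Under the hypotheses of the Theorem, every finite-energy weak solution equals $(\rho,u,d)$ on $[0,T]$.*

So the Theorem is also a regularity statement for weak solutions. The Proposition is [DQS, Theorem 1.7] without its extra smoothness assumptions on the data. We follow the relative energy method and the duality estimate for the density in [CSV].

*Proof.* Put $\sigma=\bar\rho-\rho$, $v=\bar u-u$, $g=\bar d-d$, and
$$R=\tfrac12(\bar\rho v,v)+\tfrac12\|\nabla g\|^2,\qquad S^2=\|\nabla v\|^2+\|\Delta g\|^2 .$$
All differential relations below are understood as integrated from $0$ to almost every $t$. We have
$$
\begin{aligned}
\big[\tfrac12(\bar\rho\bar u,\bar u)+\tfrac12\|\nabla\bar d\|^2\big]'&\le-\|\nabla\bar u\|^2-(\bar w,\Delta\bar d),\\
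\big[(\bar\rho\bar u,u)-\tfrac12(\bar\rho u,u)\big]'&=(\bar\rho v,u_t+\bar u\cdot\nabla u)-(\nabla\bar u,\nabla u)-(u\cdot\nabla\bar d,\Delta\bar d),\\
\big[(\nabla\bar d,\nabla d)-\tfrac12\|\nabla d\|^2\big]'&=-(\bar d_t,\Delta d)-(d_t,\Delta g).
\end{aligned}
$$
The first line is the energy inequality minus the identity $(\int F(\bar d))'=(f(\bar d),\bar w)$. That identity and the third line follow by mollifying in time, since $\bar d_t\in L^2L^{3/2}$, $\bar d\in L^6L^9$ and $\Delta d\in L^2L^3$.

The second line comes from testing the weak momentum and mass equations with $u$ and $|u|^2/2$. To justify this, first use the projections of $u$ onto $V_m$, which converge to $u$ in $H^1L^2\cap L^2H^2$.

Subtract the last two lines from the first. Using the two director equations, and the momentum equation for $u$ tested with $v$, we get
$$
\begin{aligned}
R'+S^2\le{}&-(\sigma\dot u,v)-(\bar\rho v\cdot\nabla u,v)-(v\cdot\nabla g,\Delta d)\\
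&+(u\cdot\nabla g,\Delta g)+(f(\bar d)-f(d),\Delta g).
\end{aligned}
$$
The last four terms are at most $CR^{1/4}S^{3/2}$. Indeed, $\|u\|_{H^1}$ and $\|d\|_{H^2}$ are bounded, $\|f(\bar d)-f(d)\|\le C\|g\|_6$, and $\|v\|_3+\|\nabla g\|_3\le CR^{1/4}S^{1/2}$.

For the first term, note that $\sigma_t+\operatorname{div}(\sigma u)=-\operatorname{div}(\bar\rho v)$ and $\sigma(0)=0$. Given $\chi\in C_c^\infty(\Omega)$, test this equation with $\chi^s=\chi\circ X(t)\circ X(s)^{-1}$, $0\le s\le t$. The flow preserves volume and is uniformly bi-Lipschitz, so
$$|(\sigma(t),\chi)|=\Big|\int_0^t(\bar\rho v,\nabla\chi^s)\,ds\Big|\le C_T\|\nabla\chi\|_{6/5}\,\sqrt t\,\Big(\int_0^tS^2\Big)^{1/2}.$$
By density we may take $\chi=\dot u\cdot v\in W_0^{1,6/5}$. For this choice,
$$\|\nabla\chi\|_{6/5}\le\|\nabla\dot u\|_{3/2}\|v\|_6+\|\dot u\|_3\|\nabla v\|\le C(A+b)S .$$

By Young's inequality, $Z=R+\frac12\int_0^tS^2$ therefore satisfies
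$$Z(t)\le C_T\int_0^t\big(1+s(A+b)^2\big)Z\,ds .$$
The weight is integrable by (14), so $Z=0$ by Gronwall's lemma. Thus $v=0$ and $g=0$, and the duality estimate gives $\sigma=0$. ∎
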